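\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,mathtools,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\rcd}{\mathrm{RCD}}
\newcommand{\Lipb}{\mathrm{Lip}_{\mathrm{b}}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Def}{Def}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\parindent=0in
\title[Equality in the Wasserstein contraction along heat flows]{Equality in the Wasserstein contraction along heat flows on arbitrary $\rcd(K,\infty)$ spaces}
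\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the heat flow of an $\rcd(K,\infty)$ space attains equality in
\[
W_p(\HH_t\mu,\HH_t\nu)\le e^{-Kt}W_p(\mu,\nu).
\]
For every $K\in\R$ and $p\in[1,\infty)$, and with no further assumption, equality for one pair $\mu\ne\nu$ forces the space to split off a weighted line. We describe all such pairs, and show that the splitting fails for $p=\infty$. Equality at a single point in the $1$-Bakry--\'Emery estimate also forces the splitting, which proves a conjecture of Han.

On finite dimensional spaces with $K\neq0$, we show that the constant $e^{-Kt}$ can be lowered uniformly, for all $p\in[1,\infty]$ at once. This proves a strong form of a conjecture of Li.
\end{abstract}
\maketitle

\section{Introduction}
Lower Ricci bounds can be read off from the way the heat flow $(\HH_t)_{t\ge0}$ acts on probability measures. This goes back to von Renesse and Sturm \cite{vRS} on manifolds. On a metric measure space (mms) satisfying $\rcd(K,\infty)$, it is known from \cite{AGS14,Savare} that
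\begin{equation}\label{eq:C}
W_p(\HH_t\mu,\HH_t\nu)\le e^{-Kt}W_p(\mu,\nu),\qquad p\in[1,\infty],\ t>0.
\end{equation}
Call $(\R,|\cdot|,e^{-V}\mathcal L^1)$ a \emph{$K$-line} if $V''\equiv K$. We say that a space \emph{splits off a $K$-line} if it is isomorphic to the product of a $K$-line and an $\rcd(K,\infty)$ space, possibly a point. On such a space, equality in \eqref{eq:C} holds for two Dirac masses on the same line.

Li \cite{Li} asked whether this is the only way to have equality. He proved that it is, for Dirac masses and $p=2$, if $K>0$, if the space is $\rcd(0,N)$ with $N<\infty$, or if it is a weighted manifold with ultracontractive heat flow. In finite dimension his result covers all $p<\infty$. We remove all of these restrictions.

\begin{theorem}\label{thm:main}
Let $(X,d,\m)$ be an $\rcd(K,\infty)$ mms, $K\in\R$, and let $p\in[1,\infty)$. If equality holds in \eqref{eq:C} for some $t>0$ and some $\mu\neq\nu\in\p_p(X)$, then $X$ splits off a $K$-line.
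\end{theorem}

The range of $p$ is optimal: for each $K$ there is an $\rcd(K,\infty)$ space without lines on which \emph{all} pairs of Dirac masses give equality for $p=\infty$ (Example \ref{ex}).

Every $\rcd(K,\infty)$ space has a \emph{maximal splitting} $X=\R^k\times Y$. Here $\R^k$ is a product of $k\geq 0$ many $K$-lines, and $Y$ is an $\rcd(K,\infty)$ space that does not split off a $K$-line. For $x=(a,y)$ and $v\in\R^k$ write $x+v\coloneqq(a+v,y)$.

\begin{theorem}\label{thm:pairs}
Let $X=\R^k\times Y$ be a maximal splitting, $t>0$, $p\in[1,\infty)$ and $\mu\ne\nu\in\p_p(X)$. Equality holds in \eqref{eq:C} if and only if
\begin{enumerate}
\item for $p>1$: $\nu$ is the image of $\mu$ under $x\mapsto x+v$ for some $v\in\R^k$;
\item for $p=1$: for some unit vector $e\in\R^k$, there is a coupling of $\mu$ and $\nu$ concentrated on $\{(x,x+re):x\in X,\ r\ge0\}$.
\end{enumerate}
In particular, all pairs of Dirac masses give equality if and only if $Y$ is a point.
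\end{theorem}

Following \cite{Li}, an $\rcd(K,\infty)$ space is \emph{finite dimensional} if it also satisfies $\rcd(K',N)$ for some $K'\in\R$ and $N<\infty$. Li conjectured that such a space can attain equality only if $K=0$, and proved this for $p<\infty$ when $K\ge0$ or $K'=K$ \cite[Theorem 3.8]{Li}. We prove the conjecture with a uniform gap, and include $p=\infty$.

\begin{theorem}\label{thm:gap}
Let $K\ne0$, $K'\in\R$, $N\in[1,\infty)$ and $t>0$. There is $\delta=\delta(K,K',N,t)>0$ such that on every mms satisfying $\rcd(K,\infty)$ and $\rcd(K',N)$,
\[
\lip P_tf\le(1-\delta)e^{-Kt}P_t|\nabla f|,\qquad W_p(\HH_t\mu,\HH_t\nu)\le(1-\delta)e^{-Kt}W_p(\mu,\nu)
\]
for all Lipschitz $f$, all probability measures $\mu,\nu$ and all $p\in[1,\infty]$.
\end{theorem}

The dimensional contraction estimates of \cite{EKS,BGGK} are of a different kind: they concern $W_2$, and either compare two different times or have a remainder depending on the entropies. Our $\delta$ comes from a compactness argument and is not explicit.

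\subsection{Equality in the gradient estimates}
By Kuwada's duality \cite{Kuwada}, \eqref{eq:C} corresponds to the Bakry--\'Emery estimates for the heat semigroup $P_t$ on functions. With $p_t^x\coloneqq\HH_t\delta_x$, they read
\begin{equation}\label{eq:G}
\lip P_tf(x)\le e^{-Kt}\|\nabla f\|_{L^q(p^x_t)},\qquad q\in[1,\infty].
\end{equation}
Ambrosio, Bru\`e and Semola \cite{ABS} showed that equality for $q=1$ splits an $\rcd(0,N)$ space. Han \cite{Han21} treated $\rcd(K,\infty)$ spaces with $K>0$, and conjectured in the introduction of that paper that a splitting theorem also holds for $K<0$. As in \cite{Li}, we deduce Theorem \ref{thm:main} from the rigidity of \eqref{eq:G}, which we therefore need in full generality.

\begin{theorem}\label{thm:grad}
Let $X=\R^k\times Y$ be a maximal splitting of an $\rcd(K,\infty)$ mms, $K\in\R$. Let $f$ be a non-constant Lipschitz function, $x\in X$ and $t>0$. Equality holds in \eqref{eq:G} if and only if
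\[
f(a,y)=\varphi(\langle a,e\rangle)
\]
for a unit vector $e\in\R^k$ and a non-decreasing function $\varphi$, which is affine if $q>1$. In particular, equality forces $k\ge1$.
\end{theorem}

The splitting also follows from equality for a Sobolev function; see Remark \ref{rem:sob}.
\smallskip

The proof has three parts. First, the direction $b$ of $\nabla P_sf$ does not depend on $s$, and differentiation along $b$ commutes with $P_t$ up to the factor $e^{-Kt}$. These facts, and the idea of taking a first variation of \eqref{eq:G}, appear in \cite{ABS,Han21} in their settings. We obtain them from Braun's estimate \cite{Braun} for the heat flow on $1$-forms. Second, the commutation makes $P_sf$ an entire function in the direction $b$. Inverting its Taylor series gives a function $u$ with $\nabla u=b$.

Third, $u$ is Gaussian under every heat kernel, and this splits the space. Splittings induced by a linear function were obtained in \cite{Gigli13} for $\rcd(0,N)$, in \cite{GKKO} for $K>0$, in \cite{GM} in finite dimension, and in \cite[Theorem 4.1]{Han18} for the metric of an $\rcd(K,\infty)$ space. We give a short proof by exponential tilting of heat kernels, which also yields the measure and the curvature of the quotient. It resembles Sturm's construction of gradient flows from diffusions with large drift \cite{Sturm18}, but uses no compactness. No regular Lagrangian flow is needed.

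\subsection{On almost equality}
The rigidity persists in limits, again without any dimension bound.

\begin{theorem}\label{thm:stab}
Let $(X_n,d_n,\m_n,x_n)$ be $\rcd(K_n,\infty)$ spaces, $K_n\to K$, converging to $(X,d,\m,x)$ in the pointed measured Gromov sense of \cite{GMS}. Let $p\in[1,\infty)$ and $t>0$. If there are points $y_n\ne z_n$ at bounded distance from $x_n$ with
\[
W_p(p_t^{y_n},p_t^{z_n})/d_n(y_n,z_n)\to e^{-Kt},
\]
then $X$ splits off a $K$-line.
\end{theorem}

With Gromov's precompactness theorem, this gives an almost splitting theorem for $\rcd(-\delta,N)$ spaces. For a constant sequence, it shows that a space which does not split off a $K$-line has a uniform gap in \eqref{eq:C} for Dirac masses in any bounded set.

\section{Preliminaries}
\subsection*{Notations and conventions}
A mms is a complete separable metric space with a Borel measure that has full support and is finite on bounded sets. Products carry the $\ell^2$-distance and the product measure. Throughout, $(X,d,\m)$ is an $\rcd(K,\infty)$ mms. It is a length space, but need not be locally compact.

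We write $\Lip(X)$ and $\Lipb(X)$ for the Lipschitz and bounded Lipschitz functions, and $\lip f$ for the local Lipschitz constant. The gradient $\nabla f$ is taken in the tangent module of \cite{Gigli18}, so $|\nabla f|\le\lip f$ a.e. The relative entropy is $\ent(\nu|\gamma)$. We set
\[
\sigma_t^2\coloneqq2\int_0^te^{-2Ks}\d s,\qquad \Var_tf\coloneqq P_t(f^2)-(P_tf)^2 .
\]

\subsection{Heat kernels on \texorpdfstring{$\rcd(K,\infty)$}{RCD} spaces}
Write $p_t^x=p_t(x,\cdot)\m$ and $P_tf(x)=\int f\d p^x_t$. We use \eqref{eq:C}, which is \cite[Theorem 4.4]{Savare}, and the following known facts.
\begin{itemize}
\item[(H1)] The kernel $p_t$ is symmetric, $p_t^x\in\p_2(X)$, $W_2(p_t^x,\delta_x)\to0$ as $t\to0$, and $P_t$ maps $L^\infty$ into $\Lipb(X)$. The heat kernel of a product is the product of the heat kernels \cite{AGS14,AGMR,AGS15}.
\item[(H2)] For $f\in\Lip(X)$, $\lip P_tf\le e^{-Kt}P_t|\nabla f|$ everywhere; see \cite{Savare}, and \cite[Proposition 2.6]{Li} for unbounded $f$.
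\item[(H3)] The log-Harnack inequality \cite[Section 4]{AGS15} holds. In dual form,
\[
2\sigma_t^2\ent(p_t^y|p_t^x)\le e^{-2Kt}d^2(x,y).
\]
\item[(H4)] Consider a length mms on which $e^{-cd^2(x_0,\cdot)}$ is integrable for some $c$. It is $\rcd(K,\infty)$ if and only if each measure in $\p_2$ is the starting point of a locally absolutely continuous curve $(\mu_t)_{t>0}$ of finite entropy with
\[
\tfrac12\tfrac{\mathrm d^+}{\mathrm dt}W_2^2(\mu_t,\eta)+\tfrac K2W_2^2(\mu_t,\eta)\le\ent(\eta|\m)-\ent(\mu_t|\m)
\]
for all $t>0$ and all $\eta\in\p_2$ of finite entropy. This curve is then the heat flow \cite[Theorem 6.1]{AGMR}, \cite{MS}.
\end{itemize}
By (H3) and $\m=\int p_t^x\d\m(x)$, each $p_t^x$ is equivalent to $\m$. For $h\in L^\infty$, $P_\varepsilon h\to h$ in $L^2$ on bounded sets as $\varepsilon\to0$.

Given $f\in\Lip(X)$, let $f_n\coloneqq f\cdot\big((2-d(x_0,\cdot)/n)_+\wedge1\big)$. These functions have bounded support, are uniformly Lipschitz, and agree with $f$ on $B(x_0,n)$. By (H2),
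\begin{equation}\label{eq:cut}
P_sf_n\to P_sf,\qquad|\nabla P_s(f_n-f)|\to0\quad\text{boundedly a.e.}
\end{equation}
The next lemma collects classical semigroup estimates \cite{BGL} in the pointwise form we need.

\begin{lemma}\label{lem:basic}
Let $f,g\in\Lip(X)$ and $t>0$. The following hold everywhere on $X$.
\begin{enumerate}
\item If $G$ is bounded and continuous and $|\nabla f|\le G$ a.e., then $\lip f\le G$.
\item If $\Phi\in C^2(\R)$ has bounded second derivative, then
\[
P_t\Phi(f)-\Phi(P_tf)=\int_0^tP_{t-s}\big(\Phi''(P_sf)|\nabla P_sf|^2\big)\d s.
\]
\item $e^{2Kt}\sigma_t^2(\lip P_tf)^2\le\Var_tf\le\sigma_t^2P_t|\nabla f|^2$. The first inequality also holds for $f\in L^\infty$.
\item If $f$ is bounded and $\inf f>0$, then
\[
\frac{e^{2Kt}\sigma_t^2}2\frac{(\lip P_tf)^2}{P_tf}\le P_t(f\log f)-P_tf\log P_tf\le\frac{\sigma_t^2}2P_t\frac{|\nabla f|^2}f.
\]
\item $P_t(fg)-P_tfP_tg\le\sigma_t^2\Lip(g)P_t|\nabla f|$, and $\int|f-P_tf(x)|\d p_t^x\le2\sigma_tP_t|\nabla f|(x)$.
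\end{enumerate}
\end{lemma}
\begin{proof}
(1) Integrate $\lip P_sf\le e^{-Ks}P_sG$ along a curve and let $s\to0$. This shows that $G$ is an upper gradient of $f$, and $X$ is a length space.

(2) For $f$ of bounded support, differentiate $s\mapsto\int P_{t-s}\zeta\,\Phi(P_sf)\d\m$, where $\zeta$ is Lipschitz with bounded support. This gives the identity a.e., and both sides are continuous by (H1). The general case follows from \eqref{eq:cut}.

(3), (4) Use (2) with $\Phi(r)=r^2$, or with $\Phi(r)=r\log r$ on the range of $f$. Bound the integrand on both sides by (H2) and Cauchy--Schwarz. For $f\in L^\infty$, use $\Var_{t-\varepsilon}P_\varepsilon f\le\Var_tf$ and let $\varepsilon\to0$.

(5) By polarizing (2) and using (H2),
\[
P_t(fg)-P_tfP_tg\le2P_t|\nabla f|\int_0^te^{-Ks}\|\nabla P_sg\|_\infty\d s.
\]
The bound $\|\nabla P_sg\|_\infty\le e^{-Ks}\Lip(g)$ gives the first claim. If $|g|\le1$, then $\|\nabla P_sg\|_\infty\le e^{-Ks}/\sigma_s$ by (3), and $\int_0^te^{-2Ks}\sigma_s^{-1}\d s=\sigma_t$. Let $g$ approximate the sign of $f-P_tf(x)$.
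\end{proof}

A probability measure $\gamma\ll\m$ satisfies $\mathrm{LS}(\sigma)$ if
\[
\mathcal D_\gamma(F)\coloneqq\frac{\sigma^2}2\int\frac{|\nabla F|^2}F\d\gamma-\int F\log\frac{F}{\int F\d\gamma}\d\gamma\ge0
\]
for all $F\in\Lipb(X)$ with $\inf F>0$. In that case, by Herbst's argument and \cite{BG}, Lipschitz functions are exponentially integrable and
\begin{equation}\label{eq:T1}
W_1^2(\nu,\gamma)\le2\sigma^2\ent(\nu|\gamma)\qquad\text{for all }\nu\in\p_1(X).
\end{equation}
By truncation, $\mathcal D_\gamma(e^h)\ge0$ then holds for all $h\in\Lip(X)$. Lemma \ref{lem:basic}(4) says that $p_t^x$ satisfies $\mathrm{LS}(\sigma_t)$. In particular, it has all moments.

\subsection{The heat flow on bounded vector fields}
Let $T_t$ be $e^{Kt}$ times the Hodge heat flow of \cite{Gigli18}, viewed on $L^2$ vector fields. It is a self-adjoint semigroup. For $W\in L^2$ and $f\in W^{1,2}$ it satisfies
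\begin{equation}\label{eq:HSU}
|T_tW|\le P_t|W|,\qquad T_t\nabla f=e^{Kt}\nabla P_tf .
\end{equation}
The inequality is the Hess--Schrader--Uhlenbrock inequality, proved for all $\rcd(K,\infty)$ spaces in \cite{Braun}. For the identity see \cite{Gigli18,Braun}.

For bounded $W$, the inequality shows that $T_t(1_{B(x_0,n)}W)$ converges a.e. We call the limit $T_tW$. This extension satisfies the same inequality, so it is continuous under bounded a.e.\ convergence. Hence it is a semigroup, and by \eqref{eq:cut} the identity in \eqref{eq:HSU} holds for all $f\in\Lip(X)$.

\subsection{Splitting spaces via Gaussian marginals}
\begin{definition}
A function $u\in\Lip(X)$ is \emph{$K$-linear} if $|\nabla u|=1$ a.e.\ and $P_tu-e^{-Kt}u$ is constant for every $t>0$.
\end{definition}

\begin{theorem}\label{thm:split}
If $u$ is $K$-linear, there are an $\rcd(K,\infty)$ space $(Y,d_Y,\n)$ and a map $\pi\colon X\to Y$ such that $(u,\pi)$ is an isomorphism from $X$ onto the product of a $K$-line and $Y$.
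\end{theorem}
\begin{proof}
By Lemma \ref{lem:basic}(1), $u$ is $1$-Lipschitz. Write $P_tu=e^{-Kt}u+c_t$. Then $c$ is continuous and $c_{t+s}=e^{-Kt}c_s+c_t$, so $c_t=-\beta\int_0^te^{-Ks}\d s$ for some $\beta\in\R$. Put $V(a)\coloneqq Ka^2/2+\beta a$ and $\omega\coloneqq e^{-V}\mathcal L^1$. The heat kernel of this $K$-line is the normal law $o_t^a\coloneqq\mathcal N(e^{-Kt}a+c_t,\sigma_t^2)$.
\smallskip

\textbf{Step 1}: $u_\#p_t^x=o_t^{u(x)}$.

Let $\chi(s)\coloneqq P_{t-s}(e^{i\lambda P_su})(x)$ for $\lambda\in\R$. Since $|\nabla P_ru|=e^{-Kr}$, Lemma \ref{lem:basic}(2) applied to $P_su$ gives
\[
\chi(s)-\chi(t)=-\lambda^2\int_s^te^{-2Kr}\chi(r)\d r.
\]
Hence $\chi(0)=\exp(i\lambda P_tu(x)-\lambda^2\sigma_t^2/2)$.
\smallskip

\textbf{Step 2}: tilted heat kernels.

Fix $x\in X$, $r\in\R$ and $t>0$. Put $\lambda\coloneqq r/\sigma_t^2$ and
\[
w\coloneqq\lambda(u-P_tu(x))-\lambda^2\sigma_t^2/2,\qquad\gamma_t\coloneqq e^wp_t^x.
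\]
By Step 1, $\gamma_t$ is a probability measure under which $u$ has law $\mathcal N(P_tu(x)+r,\sigma_t^2)$. We claim that $\gamma_t$ satisfies $\mathrm{LS}(\sigma_t)$. For $F\in\Lipb(X)$ with $\inf F>0$, expanding gives
\[
0\le\mathcal D_{p_t^x}(Fe^w)=\mathcal D_{\gamma_t}(F)+\Lambda(F),\qquad
\Lambda(F)\coloneqq\int\Big(r\langle\nabla F,\nabla u\rangle+\big(\tfrac{\lambda r}2-w\big)F\Big)\d\gamma_t.
\]
The functional $\Lambda$ is linear and $\Lambda(1)=0$. For $G\in\Lipb(X)$ we have $\mathcal D_{\gamma_t}(1+\varepsilon G)=O(\varepsilon^2)$. Using both signs of $\varepsilon$, we get $\Lambda(G)=0$, and the claim follows.

Now \eqref{eq:T1} and (H3) give, for every $y\in X$,
\begin{equation}\label{eq:tilt}
\begin{split}
W_1^2(p_t^y,\gamma_t)&\le2\sigma_t^2\big(\ent(p_t^y|p_t^x)-P_tw(y)\big)\\
&\le e^{-2Kt}d^2(x,y)-2r\big(P_tu(y)-P_tu(x)\big)+r^2 .
\end{split}
\end{equation}

\textbf{Step 3}: the distance splits.

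Set $\varrho(x,y)\coloneqq d^2(x,y)-(u(x)-u(y))^2\ge0$ and
\[
C_r(x,y)\coloneqq\varrho(x,y)+(u(y)-u(x)-r)^2.
\]
Letting $t\to0$ in \eqref{eq:tilt} yields $\limsup_{t\to0}\int d(y,\cdot)\d\gamma_t\le C_r(x,y)^{1/2}$. Therefore
\begin{equation}\label{eq:cauchy}
d(y,y')\le C_r(x,y)^{1/2}+C_r(x,y')^{1/2}\qquad\text{for all }y,y'\in X.
\end{equation}
The choice $y=x$ gives $\limsup\int d(x,\cdot)\d\gamma_t\le|r|$, while $\int|u-u(x)-r|\d\gamma_t\to0$. So the non-negative function $d(x,\cdot)-|u-u(x)|+|u-u(x)-r|$ has infimum zero. Hence $\inf_yC_r(x,y)=0$.

By \eqref{eq:cauchy} and completeness, $C_r(x,\cdot)$ has exactly one zero, denoted by $\Phi_rx$. It satisfies $u(\Phi_rx)=u(x)+r$ and $d(x,\Phi_rx)=|r|$, and so $\Phi_{-r}\Phi_rx=x$. Taking $y'=\Phi_rx$ in \eqref{eq:cauchy} gives $\varrho(\Phi_rx,y)\le\varrho(x,y)$. Applying this to $\Phi_rx$ and $-r$ shows that equality holds.

Let $Y\coloneqq u^{-1}(0)$ with the restricted distance, and $\pi(x)\coloneqq\Phi_{-u(x)}x$. Then
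\[
d^2(\pi(x),\pi(y))=\varrho(\pi(x),\pi(y))=\varrho(x,y).
\]
Thus $(u,\pi)$ is an isometry onto $\R\times Y$, with inverse $(a,y)\mapsto\Phi_ay$. We identify the two spaces.
\smallskip

\textbf{Step 4}: the heat kernel and the measure split.

If $W_1(\mu,\nu)\le|\int u\d\mu-\int u\d\nu|$, then an optimal plan is concentrated on $\{\varrho=0\}$, so $\pi_\#\mu=\pi_\#\nu$. By \eqref{eq:tilt} with $y=x$, this applies to $p_t^x$ and $\gamma_t$. Thus, for all $\lambda\in\R$ and Borel $B\subset Y$,
\[
\int1_B(\pi)e^{\lambda u}\d p_t^x=p_t^x(\pi\in B)\int e^{\lambda u}\d p_t^x .
\]
By uniqueness of Laplace transforms, $u$ and $\pi$ are independent under $p_t^x$. By \eqref{eq:C}, the same observation applies to $p_t^{(a,y)}$ and $p_t^{(a',y)}$. Hence
\begin{equation}\label{eq:prod}
p_t^{(a,y)}=o_t^a\otimes\bar p_t^{\,y}
\end{equation}
for a Markov kernel $\bar p_t$ on $Y$.

Fix $y_0\in Y$ and let $\n_0\coloneqq\bar p_1^{\,y_0}$. All heat kernels are equivalent to $\m$. So $\m=\rho\,(\omega\otimes\n_0)$ and $\bar p_1^{\,y}=\kappa(y,\cdot)\n_0$ with positive measurable $\rho$ and $\kappa$. The symmetry of $p_1$ with respect to $\m$, and of $o_1$ with respect to $\omega$, gives
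\[
\rho(a,y)\kappa(y,y')=\rho(a',y')\kappa(y',y)\qquad\text{for a.e. }(a,y,a',y').
\]
Fixing a generic $(a',y')$ shows that $\rho$ does not depend on $a$. Thus $\m=\omega\otimes\n$.
\smallskip

\textbf{Step 5}: $Y$ is $\rcd(K,\infty)$.

The space $(Y,d_Y,\n)$ is a length mms, and it inherits the integrability condition in (H4) by Fubini's theorem. For $\mu\in\p_2(Y)$, let $\mu_t\coloneqq\int\bar p_t^{\,y}\d\mu(y)$. By \eqref{eq:prod}, $\HH_t(\delta_0\otimes\mu)=o_t^0\otimes\mu_t$. In particular, $\mu_t$ is locally absolutely continuous, has finite entropy and starts at $\mu$.

Apply the inequality of (H4) on $X$ at a time $s$, with the test measure $o_s^0\otimes\eta$. Both $W_2^2$ and the entropy are additive on products. The term $W_2^2(o_t^0,o_s^0)$ is non-negative and vanishes at $t=s$. So $(\mu_t)$ satisfies the inequality of (H4) on $Y$ at time $s$.
\end{proof}

\section{Rigidity of the gradient estimates and of the Wasserstein contractions}
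For $f\in\Lip(X)$ we introduce two deficits,
\[
\Def_tf\coloneqq P_t|\nabla f|-e^{Kt}\lip P_tf,\qquad E_tf\coloneqq P_t|\nabla f|-e^{Kt}|\nabla P_tf| .
\]
The first is defined everywhere and the second a.e., and $0\le\Def_tf\le E_tf$. For $0<s<t$,
\begin{equation}\label{eq:def1}
\Def_tf=P_{t-s}E_sf+e^{Ks}\Def_{t-s}P_sf .
\end{equation}
If $g=(f\vee a)\wedge a'$ with $-\infty\le a<a'\le\infty$, then $|\nabla f|=|\nabla g|+|\nabla(f-g)|$ a.e. Since $\lip$ is subadditive,
\begin{equation}\label{eq:def2}
\Def_tg\le\Def_tf .
\end{equation}

\subsection{Construction of a linear function}
\begin{proposition}\label{prop:linear}
Let $f\in\Lip(X)$ be non-constant, with $\Def_tf(x)=0$ for some $x\in X$ and $t>0$. Then $f$ is a non-decreasing function of a $K$-linear function $u$.
\end{proposition}
\begin{proof}
\textbf{Step 1}: a unit vector field preserved by $T_r$.

By \eqref{eq:def1}, $E_sf=0$ a.e.\ for all $s\in(0,t)$. So $V_s\coloneqq T_s\nabla f$ has norm $|V_s|=P_s|\nabla f|$. This is positive, since $f$ is non-constant and heat kernels are equivalent to $\m$. Let $b_s\coloneqq V_s/|V_s|$.

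Let $s+r<t$ and let $W$ be a bounded vector field. By \eqref{eq:HSU},
\[
|V_{s+r}+\varepsilon T_rW|\le P_r|V_s+\varepsilon W|,
\]
with equality at $\varepsilon=0$. Differentiating there from both sides gives
\begin{equation}\label{eq:b1}
\langle b_{s+r},T_rW\rangle=P_r\langle b_s,W\rangle .
\end{equation}
For $W=hb_s$ with $h\ge0$ bounded, the right side is $P_rh$, which is at least $|T_rW|$. So, by linearity,
\begin{equation}\label{eq:b2}
T_r(hb_s)=(P_rh)b_{s+r}\qquad\text{for all }h\in L^\infty.
\end{equation}
Now multiply \eqref{eq:b1}, for $W\in L^2\cap L^\infty$, by $h\in L^2\cap L^\infty$ and integrate. Since $T_r$ and $P_r$ are self-adjoint, we get $T_r(hb_{s+r})=(P_rh)b_s$. If $s+2r<t$ and $h$ is the indicator of a ball, it follows that
\[
(P_{2r}h)b_{s+2r}=T_{2r}(hb_s)=T_r\big((P_rh)b_{s+r}\big)=(P_{2r}h)b_s .
\]
Hence $b_s\eqqcolon b$ does not depend on $s\in(0,t)$. By the semigroup law, \eqref{eq:b1} and \eqref{eq:b2} hold with $b$ for all $r>0$.

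For $h\in\Lip(X)$ put $Dh\coloneqq\langle b,\nabla h\rangle$, and let
\[
\A\coloneqq\{h\in\Lip(X):\nabla h=(Dh)b\}.
\]
We have shown that
\begin{equation}\label{eq:comm}
DP_rh=e^{-Kr}P_rDh\quad\text{for }h\in\Lip(X),\qquad P_r\A\subset\A .
\end{equation}
Moreover, $P_sf\in\A$ for $s\in(0,t)$. Fix such an $s$ and set $h_0\coloneqq P_sf$. Then $Dh_0=e^{-Ks}P_s|\nabla f|$ is bounded, continuous and positive.
\smallskip

\textbf{Step 2}: $DP_rh\in\A$ for all $h\in\A$ and $r>0$.

The bounded elements of $\A$ form an algebra $\A_{\mathrm b}$ containing the constants. Let $\mathcal F$ be the $\sigma$-algebra generated by $\A_{\mathrm b}$ and the negligible Borel sets. Consider the space of bounded Borel functions $g$ such that $P_rg\in\A$ for all $r>0$. It contains $\A_{\mathrm b}$. By Lemma \ref{lem:basic}(3), it is closed under bounded a.e.\ convergence. By the functional monotone class theorem, it contains all bounded $\mathcal F$-measurable functions. In view of \eqref{eq:comm}, it suffices to show that $Dh$ is $\mathcal F$-measurable.

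If $h\in\A_{\mathrm b}$, then $\Var_\varepsilon h\in\A_{\mathrm b}$. By \eqref{eq:comm} and Lemma \ref{lem:basic}(3),
\[
(P_\varepsilon Dh)^2\le\sigma_\varepsilon^{-2}\Var_\varepsilon h\le P_\varepsilon\big((Dh)^2\big).
\]
Letting $\varepsilon\to0$ shows that $(Dh)^2$ is $\mathcal F$-measurable. This extends to all $h\in\A$, because $\arctan h\in\A_{\mathrm b}$ and $Dh=(1+h^2)D\arctan h$. By polarization, $Dh\cdot Dh_0$ is $\mathcal F$-measurable. So is $Dh_0=\sqrt{(Dh_0)^2}>0$, and therefore so is $Dh$.
\smallskip

\textbf{Step 3}: $h_0$ is entire in the direction $b$.

By Step 2 and \eqref{eq:comm}, $D$ maps $\bigcup_{r>0}P_r\A$ into itself, and this set contains $h_0$. So $h_n\coloneqq D^nh_0\in\A$ is defined for all $n$. For $n\ge1$, repeated use of \eqref{eq:comm} gives
\[
h_{n+1}=e^{-Ks}D^nP_s|\nabla f|=\alpha_n(DP_{s/n})^n|\nabla f|,\qquad0<\alpha_n\le e^{|K|s(n+1)}.
\]
By Lemma \ref{lem:basic}(3), $DP_{s/n}$ has norm at most $C\sqrt n$ on $L^\infty$. Hence
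\[
\Lip(h_n)=\|h_{n+1}\|_\infty\le C^{n+1}n^{n/2}.
\]
So $F(r,z)\coloneqq\sum_{n\ge0}h_n(z)r^n/n!$ is entire in $r$. It can be differentiated term by term, in $r$ and along Lipschitz curves in $z$.
\smallskip

\textbf{Step 4}: $b$ is a gradient.

Fix $z\in X$ and $n$, and let $\kappa\coloneqq h_{n+1}(z)/h_1(z)$. Then $|\nabla(h_n-\kappa h_0)|=|h_{n+1}-\kappa h_1|$ is bounded and continuous, and vanishes at $z$. By Lemma \ref{lem:basic}(1), $\lip(h_n-\kappa h_0)(z)=0$.

Let $\eta\colon[0,1]\to X$ be a Lipschitz curve starting at a fixed point $x_0$, and define
\[
\theta(a)\coloneqq\int_0^a\frac{(h_0\circ\eta)'}{h_1\circ\eta}.
\]
By what we just proved, $(h_n\circ\eta)'=(h_{n+1}\circ\eta)\,\theta'$ a.e., for every $n$. Also $|\theta'|\le|\dot\eta|$, since $\lip h_0\le h_1$. Term by term differentiation now shows that $a\mapsto F(r-\theta(a),\eta_a)$ is constant. With $\psi\coloneqq F(\cdot,x_0)$, this means $F(r,\eta_a)=\psi(r+\theta(a))$. In particular,
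\[
h_0(\eta_a)=\psi(\theta(a)),\qquad\psi'(\theta(a))=h_1(\eta_a)>0 .
\]
Thus $\theta$ stays in the component $I$ of $\{\psi'>0\}$ that contains $0$.

Every point of $X$ lies on such a curve. So $u\coloneqq(\psi|_I)^{-1}\circ h_0$ is defined on all of $X$, and $u(\eta_a)=\theta(a)$ and $h_1=\psi'(u)$. Since $X$ is a length space, $u$ is $1$-Lipschitz. The chain rule gives $h_1b=\nabla h_0=\psi'(u)\nabla u$, so $\nabla u=b$.

By \eqref{eq:b2}, $\nabla P_ru=e^{-Kr}T_rb=e^{-Kr}\nabla u$. Hence $u$ is $K$-linear, by Lemma \ref{lem:basic}(1). Up to a constant, $u$ is determined by $b$ and so does not depend on $s$. Thus $u(z)\le u(z')$ implies $P_sf(z)\le P_sf(z')$ for all $s\in(0,t)$. Let $s\to0$.
\end{proof}

\begin{remark}\label{rem:sob}
Let $f\in W^{1,2}$ be non-constant, with $|\nabla P_tf|=e^{-Kt}P_t|\nabla f|$ on a set of positive measure. The inequality $\le$ holds a.e.\ for all Sobolev functions \cite{Savare}. As in \eqref{eq:def2}, equality passes to a non-constant bounded truncation $g$ of $f$. As in \eqref{eq:def1}, it then passes to the Lipschitz function $P_{t/2}g$ at time $t/2$. This function is non-constant, because $P_t|\nabla g|>0$. By Proposition \ref{prop:linear} and Theorem \ref{thm:split}, $X$ splits off a $K$-line.
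\end{remark}

\subsection{From contractions to gradient estimates}
The idea of using the $W_\infty$-contraction to show that a Kantorovich potential is Lipschitz is due to Li \cite{Li}. The argument below needs neither properness nor uniqueness of optimal plans.

\begin{lemma}\label{lem:dual}
Suppose that $W_p(p_t^x,p_t^y)=e^{-Kt}d(x,y)\eqqcolon\ell>0$ for some $p\in[1,\infty)$. Then there is a non-constant $f\in\Lip(X)$ with $\Def_tf(x)=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:C} for $W_\infty$, there is a coupling $\Sigma$ of $p_t^x$ and $p_t^y$ concentrated on $\{d\le\ell\}$. It is optimal for the cost $d^p$, and $d=\ell$ $\Sigma$-a.e. Heat kernels have all moments, so Kantorovich duality \cite[Theorem 5.10]{Villani} gives $\phi\in L^1(p_t^x)$ and $\psi\in L^1(p_t^y)$ with
\[
\psi(w)-\phi(z)\le d^p(z,w)\quad\text{for all }z,w,\qquad\text{with equality }\Sigma\text{-a.e.}
\]
Hence there is a set $A$ of full $\m$-measure, and so dense, on which $\phi$ is finite and such that each $z\in A$ has a partner $w$ with $d(z,w)=\ell$ and $\psi(w)=\phi(z)+\ell^p$. For $z,z'\in A$ this gives
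\[
\phi(z)-\phi(z')\le d^p(z',w)-\ell^p\le(\ell+d(z,z'))^p-\ell^p .
\]
Any two points of $A$ are joined by chains in $A$ with arbitrarily small steps and almost minimal length. So $\phi|_A$ is $p\ell^{p-1}$-Lipschitz. Let $f$ be its continuous extension to $X$.

The inequality $\psi(w)-f(z)\le d^p(z,w)$ still holds everywhere. Thus, for all $x'\in X$,
\[
\int\psi\d p_t^y-P_tf(x')\le W_p^p(p_t^{x'},p_t^y)\le e^{-pKt}d^p(x',y),
\]
with equality for $x'=x$. It follows that
\[
P_tf(x')-P_tf(x)\ge e^{-pKt}\big(d^p(x,y)-d^p(x',y)\big).
\]
In a length space we can let $x'\to x$ with $(d(x,y)-d(x',y))/d(x,x')\to1$. Therefore
\[
e^{Kt}\lip P_tf(x)\ge p\ell^{p-1}\ge P_t|\nabla f|(x).\qedhere
\]
\end{proof}

\subsection{Rigidity results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Pi$ be an optimal plan for $\mu$ and $\nu$. By convexity of the transport cost,
\begin{equation}\label{eq:convex}
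W_p^p(\HH_t\mu,\HH_t\nu)\le\int W_p^p(p_t^x,p_t^y)\d\Pi(x,y)\le e^{-pKt}W_p^p(\mu,\nu).
\end{equation}
So $\Pi$-almost every pair of Dirac masses gives equality in \eqref{eq:C}. Since $\mu\neq\nu$, one such pair has $x\ne y$. Apply Lemma \ref{lem:dual}, Proposition \ref{prop:linear} and Theorem \ref{thm:split}.
\end{proof}

If $X$ is a product of $k$ many $K$-lines and an $\rcd(K,\infty)$ space, then (H1) gives $k\sigma_1^2\le\int d^2(x,\cdot)\d p_1^x<\infty$. So $k$ is bounded, and a maximal splitting $X=\R^k\times Y$ exists. In these coordinates, $p_t^{x+v}$ is the translate of $p_t^x$ by $e^{-Kt}v$.

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Suppose first that $\mu$ and $\nu$ are coupled by pairs $(x,x+re)$ with $r\ge0$, where $r$ is constant if $p>1$. Let $\bar r$ be the mean of $r$, so that $\bar r\ge W_p(\mu,\nu)$. Testing with the $1$-Lipschitz function $\langle a,e\rangle$ gives $W_p(\HH_t\mu,\HH_t\nu)\ge e^{-Kt}\bar r$. So equality holds in \eqref{eq:C}.

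For the converse, consider first $x=(a,y)$ and $x'=(a',y')$ with $y\ne y'$. Let $p'\coloneqq p\vee2$. Couple the Euclidean factors of the heat kernels by a translation, and the $Y$-factors optimally for $W_{p'}$. Minkowski's inequality in $L^{p'/2}$ and Theorem \ref{thm:main} for $Y$ give
\[
W_p^2(p_t^x,p_t^{x'})\le e^{-2Kt}|a-a'|^2+W_{p'}^2(\bar p_t^{\,y},\bar p_t^{\,y'})<e^{-2Kt}d^2(x,x').
\]
Hence, if equality holds for $\mu$ and $\nu$, the plan $\Pi$ in \eqref{eq:convex} is concentrated on pairs $(x,x+v)$.

Let $\lambda$ be the law of $v$, and $\mu_v$ the conditional law of $x$ given $v$. The coupling
\[
\Sigma\coloneqq\int(\mathrm{id},\mathrm{id}+e^{-Kt}v)_\#\HH_t\mu_v\d\lambda(v)
\]
of $\HH_t\mu$ and $\HH_t\nu$ has cost $e^{-pKt}W_p^p(\mu,\nu)$. So it is optimal, and its support is cyclically monotone. Each $\HH_t\mu_v$ has full support. Therefore $\operatorname{spt}\Sigma$ contains $(z,z+w)$ for all $z\in X$ and all $w\in S\coloneqq e^{-Kt}\operatorname{spt}\lambda$.

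For $w,w'\in S$, apply cyclical monotonicity to $(z,z+w)$ and $(z',z'+w')$, where $z'=z+(w-w')/2$. This gives
\[
|w|^p+|w'|^p\le2\,|(w+w')/2|^p .
\]
For $p>1$, it forces $w=w'$. For $p=1$, it forces $S$ to lie in a ray from the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
Equality for any $q$ implies equality for $q=1$. So $f=\varphi(u)$ with $u$ $K$-linear and $\varphi$ non-decreasing, by Proposition \ref{prop:linear}. By Theorem \ref{thm:split}, there is a unit speed line $\eta$ with $u(\eta_r)=r$. In particular, $\varphi=f\circ\eta$ is Lipschitz.

Testing with $u$ gives $W_1(p_t^{\eta_r},p_t^{\eta_0})\ge e^{-Kt}|r|$. By Theorem \ref{thm:pairs}, $\eta$ lies in one fibre $\R^k\times\{y_0\}$, so $\eta_r=(a_0+re,y_0)$ for a unit vector $e$. Letting $r\to\pm\infty$ in $|u(a,y)-r|\le d((a,y),\eta_r)$ gives $u(a,y)=\langle a-a_0,e\rangle$. If $q>1$, equality in H\"older's inequality makes $|\nabla f|=\varphi'(u)$ a.e.\ constant, so $\varphi$ is affine.

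Conversely, let $f=\varphi(\langle a,e\rangle)$ with $\varphi$ non-decreasing. Differentiating the Gaussian formula for $P_tf$ in the direction $e$ gives
\[
\lip P_tf\ge e^{-Kt}P_t\big(\varphi'(\langle a,e\rangle)\big),
\]
and $|\nabla f|\le\varphi'(\langle a,e\rangle)$ a.e. This yields equality for $q=1$, and for all $q$ if $\varphi$ is affine.
\end{proof}

\subsection{A remark on weighted half-lines}
\begin{example}\label{ex}
For $K\in\R$, the space $X=([0,\infty),|\cdot|,e^{-Ka^2/2}\mathcal L^1)$ is $\rcd(K,\infty)$ and contains no line. By even reflection, $p_t^x$ is the law of $|e^{-Kt}x+\sigma_tZ|$, where $Z$ is standard normal. If $x<y$ and $0\le\ell<e^{-Kt}(y-x)$, comparing Gaussian tails gives
\[
p_t^y([r+\ell,\infty))>p_t^x([r,\infty))\qquad\text{for large }r.
\]
So no coupling is concentrated on $\{d\le\ell\}$. Hence $W_\infty(p_t^x,p_t^y)=e^{-Kt}|x-y|$ for all $x,y$ and $t$.

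Moreover, $W_1(p_t^0,p_t^y)/y\to e^{-Kt}$ as $y\to\infty$. So the boundedness assumption in Theorem \ref{thm:stab} cannot be dropped.
\end{example}

\section{Almost equality and finite dimensional spaces}
Both remaining theorems rest on the following lemma. On $X_n$, the symbols $\Def$, $E$ and $\sigma$ are formed with $K_n$.

\begin{lemma}\label{lem:limit}
Let $X_n\to X$ be as in Theorem \ref{thm:stab}. Let $g_n\in\Lipb(X_n)$ be uniformly bounded, and let $w_n$ be at bounded distance from $x_n$. If, for some $t>0$,
\[
\Def_tg_n(w_n)\to0,\qquad\liminf_nP_t|\nabla g_n|(w_n)>0,
\]
then $X$ splits off a $K$-line.
\end{lemma}
\begin{proof}
Let $\tau\coloneqq t/2$ and $h_n\coloneqq P_\tau g_n$. These functions are uniformly bounded, and uniformly Lipschitz by Lemma \ref{lem:basic}(3). By \eqref{eq:def1}, $P_{\tau-s}E_sh_n(w_n)\to0$ for each $s\in(0,\tau)$, and $\liminf P_\tau|\nabla h_n|(w_n)>0$.

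For $0\le\phi\le1$ and $L>0$, the entropy inequality gives
\[
L\,P_r\phi(y)\le\ent(p_r^y|p_r^z)+e^LP_r\phi(z).
\]
By (H3), for uniformly bounded $\phi_n\ge0$ it follows that $P_r\phi_n(w_n)\to0$ if and only if $P_r\phi_n(x_n)\to0$. So we may replace $w_n$ by $x_n$. Along a subsequence there is then $A>0$ with
\begin{equation}\label{eq:A}
e^{K_ns}P_{\tau-s}|\nabla P_sh_n|(x_n)\to A\qquad\text{for all }s\in[0,\tau).
\end{equation}

Realize the convergence inside one complete separable space. By \cite{GMS}, $X$ is $\rcd(K-\varepsilon,\infty)$ for all $\varepsilon>0$, hence $\rcd(K,\infty)$ by (H4). By \cite[Theorem 7.7]{GMS}, $p_r^{z_n}\to p_r^z$ weakly whenever $X_n\ni z_n\to z\in X$.

Write $\phi_n\to\phi$ if the $\phi_n$ are uniformly bounded and $\phi_n(z_n)\to\phi(z)$ for all such sequences. Then $\phi_n\to\phi$ implies $P_r\phi_n\to P_r\phi$. Every uniformly bounded and uniformly Lipschitz sequence has a convergent subsequence, by Lipschitz extension and a diagonal argument. So we may assume $h_n\to h\in\Lipb(X)$.

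We claim that, for every $s\in(0,\tau)$,
\[
B(s)\coloneqq e^{Ks}P_{\tau-s}|\nabla P_sh|(x)=A .
\]
Put $G\coloneqq|\nabla P_sh|$. Use \eqref{eq:A} at time $s+\varepsilon$. Then apply the first inequality of Lemma \ref{lem:basic}(3) on $X_n$, pass to the limit, and apply the second on $X$:
\[
A\le e^{Ks}\sigma_\varepsilon^{-1}P_{\tau-s-\varepsilon}\big((\Var_\varepsilon P_sh)^{1/2}\big)(x)\le e^{Ks}P_{\tau-s-\varepsilon}\big((P_\varepsilon(G^2))^{1/2}\big)(x).
\]
As $\varepsilon\to0$, $p_{\tau-s-\varepsilon}(x,\cdot)$ converges in $L^1(\m)$, and $P_\varepsilon(G^2)\to G^2$ boundedly and in measure on bounded sets. Hence $A\le B(s)$.

For the reverse inequality, the functions $G_n\coloneqq P_s|\nabla h_n|$ are uniformly bounded and uniformly Lipschitz. So $G_n\to\bar G$ along a subsequence. By (H2) and the length property,
\[
e^{K_ns}|P_sh_n(z)-P_sh_n(z')|\le\big(G_n(z)+Cd_n(z,z')\big)d_n(z,z').
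\]
In the limit, $e^{Ks}\lip P_sh\le\bar G$. Thus $B(s)\le P_{\tau-s}\bar G(x)=\lim P_\tau|\nabla h_n|(x_n)=A$, proving the claim.

Let $f\coloneqq P_{\tau/2}h$. It is non-constant, since $B(\tau/2)>0$. The identity $B(\tau/2)=B(3\tau/4)$ says that $P_{\tau/4}E_{\tau/4}f(x)=0$. So $\Def_{\tau/4}f=0$ a.e., and Proposition \ref{prop:linear} and Theorem \ref{thm:split} apply.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
We need Kuwada's argument \cite{Kuwada}, localized to one curve.

\begin{lemma}\label{lem:kuwada}
Let $p,q\in(1,\infty)$ be conjugate, and let $\eta\colon[0,1]\to X$ have constant speed $L$. Suppose that $\lip P_tf(\eta_a)\le\Theta\|\nabla f\|_{L^q(p_t^{\eta_a})}$ for all $a$ and all $f\in\Lipb(X)$. Then $W_p(p_t^{\eta_0},p_t^{\eta_1})\le\Theta L$.
\end{lemma}
\begin{proof}
For $f\in\Lipb(X)$, let $Q_af\coloneqq\inf_y\{f(y)+d^p(\cdot,y)/(pa^{p-1})\}$ and $Q_0f\coloneqq f$. This function is jointly Lipschitz. At each point it satisfies $\partial_aQ_af\le-(\lip Q_af)^q/q$ for a.e.\ $a$ \cite[Section 3]{AGS13}.

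The difference quotients $(Q_{a+\varepsilon}f-Q_af)/\varepsilon$ are uniformly bounded, so their images under $P_t$ are uniformly Lipschitz. By Fubini's theorem and dominated convergence, for a.e.\ $a$,
\[
\frac{\mathrm d}{\mathrm da}\big(P_tQ_af(\eta_a)\big)\le L\lip P_tQ_af(\eta_a)-\frac1qP_t|\nabla Q_af|^q(\eta_a)\le\frac{(\Theta L)^p}p .
\]
Integrate over $a$ and use Kantorovich duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Since $W_p$ increases with $p$, we may assume $p>1$. Join $y_n$ to $z_n$ by a curve of length at most $(1+\frac1n)d_n(y_n,z_n)$. By Lemma \ref{lem:kuwada}, there are a point $w_n$ on this curve and $f_n\in\Lipb(X_n)$ with
\[
P_t|\nabla f_n|^q(w_n)=1,\qquad P_tf_n(w_n)=0,\qquad e^{K_nt}\lip P_tf_n(w_n)\to1 .
\]
Thus $P_t|\nabla f_n|(w_n)\to1$ and $\Def_tf_n(w_n)\to0$.

By Lemma \ref{lem:basic}(5), there is $M$ with $p_t^{w_n}(|f_n|\ge M)\le\frac12$ for all $n$. Let $g_n\coloneqq(f_n\vee(-M))\wedge M$. Then $\Def_tg_n(w_n)\to0$ by \eqref{eq:def2}. By H\"older's inequality,
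\[
P_t|\nabla g_n|(w_n)\ge P_t|\nabla f_n|(w_n)-2^{-1/p}\to1-2^{-1/p}>0 .
\]
Apply Lemma \ref{lem:limit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}
In this subsection and in the appendix, $X$ satisfies $\rcd(K,\infty)$ and $\rcd(K',N)$. Constants never depend on the space or on points in it. Put $v(x)\coloneqq\m(B(x,1))$. The Bishop--Gromov inequality gives
\begin{equation}\label{eq:vol}
\m(B(x,r))\le Ce^{Cr}v(x).
\end{equation}
By \cite[Theorem 1.2]{JLZ} and local doubling, for $s>0$ and $\kappa\in(0,1)$ there is $C=C(s,\kappa,K',N)$ with
\begin{equation}\label{eq:gauss}
\frac{1}{Cv(y)}e^{-(1+\kappa)d^2(x,y)/4s}\le p_s(x,y)\le\frac C{v(y)}e^{-(1-\kappa)d^2(x,y)/4s}.
\end{equation}
For $q=1$, an almost extremal function may have all its gradient far from the base point, as in Example \ref{ex}. The next estimate rules this out when $K\ne0$. It is proved in the appendix.

\begin{proposition}\label{prop:far}
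Let $K\neq0$ and $\tau>0$. There are $\theta<1$ and $R<\infty$, depending only on $K,K',N,\tau$, such that
\[
e^{K\tau}\lip P_\tau g(x)\le\theta P_\tau|\nabla g|(x)
\]
whenever $g\in\Lipb(X)$ is non-negative and vanishes on $B(x,R)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
It suffices to prove the gradient estimate for bounded $f$. Unbounded $f$ then follow by truncation and (H2). Lemma \ref{lem:kuwada} and convexity of the transport cost give the contraction for $1<p<\infty$. The endpoints follow for $p=1$ from $W_1\le W_2$ for Dirac masses and convexity, and for $p=\infty$ from $W_p\uparrow W_\infty$.

Suppose that no $\delta$ works. Then there are spaces $X_n$, points $x_n$ and $f_n\in\Lipb(X_n)$ with
\[
P_t|\nabla f_n|(x_n)=1,\qquad\Def_tf_n(x_n)\to0 .
\]
Let $\tau\coloneqq t/2$ and $h_n\coloneqq P_\tau f_n-P_\tau f_n(x_n)$. By \eqref{eq:def1}, $\Def_\tau h_n(x_n)\to0$ and $P_\tau|\nabla h_n|(x_n)\to e^{-K\tau}$.

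Take $\theta$ and $R$ from Proposition \ref{prop:far}. By \eqref{eq:gauss} with $\kappa=1/4$, we have $p_\tau(z,\cdot)\le Cp_t(x_n,\cdot)$ for $z\in B(x_n,R)$. So $\lip h_n\le e^{-K\tau}P_\tau|\nabla f_n|\le C$ on this ball. Hence $|h_n|\le M$ there, with $M$ independent of $n$.

The functions $g_n^\pm\coloneqq(\pm h_n-M)_+$ vanish on $B(x_n,R)$. By Proposition \ref{prop:far} and \eqref{eq:def2},
\[
(1-\theta)P_\tau|\nabla g_n^\pm|(x_n)\le\Def_\tau g_n^\pm(x_n)\le\Def_\tau h_n(x_n)\to0 .
\]
So $g_n\coloneqq(h_n\vee(-M))\wedge M$ satisfies $P_\tau|\nabla g_n|(x_n)\to e^{-K\tau}$ and $\Def_\tau g_n(x_n)\to0$.

Normalize $\m_n(B(x_n,1))=1$. A subsequence converges to an $\rcd(K',N)$ space $X$ \cite{GMS,EKS}. By Lemma \ref{lem:limit}, $X=\R\times Y$, where $\R$ is a $K$-line with measure $\omega$. But then
\[
\frac{\m(B((a,y),4))}{\m(B((a,y),1))}\ge\frac{\omega([a-3,a+3])}{\omega([a-1,a+1])}\to\infty\qquad\text{as }a\to\infty,
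\]
because $K\ne0$. This contradicts \eqref{eq:vol}.
\end{proof}

\appendix
\section{Proof of the gradient estimate far from the base point}
\begin{proof}[Proof of Proposition \ref{prop:far}]
By \eqref{eq:vol}, \eqref{eq:gauss} and the symmetry of the kernel,
\begin{equation}\label{eq:mom}
\int d(x,\cdot)\d p_s^x\le C(s,K',N).
\end{equation}
If $K>0$, then \eqref{eq:C} and \eqref{eq:mom} give $d(x,y)\le e^{-K}d(x,y)+2C$. So the diameter is uniformly bounded, and for larger $R$ only $g=0$ is admissible.

Let $K<0$. Fix $\varepsilon\in(0,\frac14)$, and then $h\in(0,\tau)$ with $e^{|K|h}\le1+\varepsilon$. From now on, $C$ may also depend on $\varepsilon$, $h$ and $\tau$.
\smallskip

\textbf{Step 1}: the gradient of the kernel at time $h$.

We argue as for Hamilton's gradient estimate. The function $F\coloneqq p_{\varepsilon h}(\cdot,w)$ is Lipschitz and at most $C/v(w)$. Let $s\coloneqq(1-\varepsilon)h$, so that $e^{2Ks}\sigma_s^2\ge2se^{2Kh}$. Apply the first inequality of Lemma \ref{lem:basic}(4) at time $s$ to $F$ plus a constant tending to zero. With \eqref{eq:gauss}, this gives
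\[
\big(\lip\log p_h(\cdot,w)\big)^2(x)\le\frac{e^{2|K|h}}{s}\log\frac{\sup F}{p_h(x,w)}\le\frac{(1+\varepsilon)^3}{1-\varepsilon}\,\frac{d^2(x,w)}{4h^2}+C .
\]
We have $(1+\varepsilon)^3/(1-\varepsilon)\le(1+4\varepsilon)^2$. By Fatou's lemma, with a dominating function supplied by \eqref{eq:vol} and \eqref{eq:gauss}, every bounded $\phi\ge0$ satisfies
\begin{equation}\label{eq:ham}
\lip P_h\phi(x)\le\int\Big((1+4\varepsilon)\frac{d(x,w)}{2h}+C\Big)\phi(w)\d p_h^x(w).
\end{equation}

\textbf{Step 2}: concentration of bridges.

For $s\in\{h,\tau-h\}$ and $z\in X$, consider the probability measure
\[
\beta_s^z(\mathrm dw)\coloneqq\frac{p_s(x,w)\,p_{\tau-s}(w,z)}{p_\tau(x,z)}\,\m(\mathrm dw).
\]
Write $\ell\coloneqq d(x,z)$, $a\coloneqq d(x,w)$ and $\xi\coloneqq a-s\ell/\tau$. Then $d(w,z)\ge|\ell-a|$, and
\[
\frac{a^2}{4s}+\frac{(\ell-a)^2}{4(\tau-s)}=\frac{\ell^2}{4\tau}+\frac{\tau\xi^2}{4s(\tau-s)}\ge\frac{\ell^2}{4\tau}+\frac{\xi^2}\tau .
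\]
By \eqref{eq:gauss} with $\kappa\le\frac12$, the density of $\beta_s^z$ is at most $C_\kappa v(x)^{-1}\exp\big((\kappa\ell^2-\xi^2)/2\tau\big)$. Summing over annuli with \eqref{eq:vol} gives
\[
\int e^{\xi^2/4\tau}\d\beta_s^z\le C_\kappa\exp\big(\kappa\ell^2/2\tau+C\ell\big).
\]
By Jensen's inequality, $\int\xi^2\d\beta_s^z\le2\kappa\ell^2+C_\kappa(1+\ell)$. Taking $\kappa$ small, we get $\int|\xi|\d\beta_s^z\le\varepsilon h\ell/\tau+C$. Since $d(w,z)\ge\ell-a$, it follows that
\begin{equation}\label{eq:bridge}
\int d(x,\cdot)\d\beta_h^z\le(1+\varepsilon)\frac{h\ell}\tau+C,\qquad\int d(\cdot,z)\d\beta_{\tau-h}^z\ge(1-\varepsilon)\frac{h\ell}\tau-C .
\end{equation}

\textbf{Step 3}: conclusion.

Let $g\in\Lipb(X)$ be non-negative. Apply \eqref{eq:ham} to $\phi=P_{\tau-h}g$. By Fubini's theorem and \eqref{eq:bridge},
\begin{equation}\label{eq:up}
\lip P_\tau g(x)\le\int\Big((1+4\varepsilon)(1+\varepsilon)\frac{d(x,z)}{2\tau}+C\Big)g(z)\d p_\tau^x(z).
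\end{equation}
Next apply Lemma \ref{lem:basic}(5) to $g$ and $d(w,\cdot)$. With \eqref{eq:mom} and $\sigma_h^2\le2h(1+\varepsilon)^2$, we get
\[
\int(d(w,z)-C)g(z)\d p_h^w(z)\le2h(1+\varepsilon)^2P_h|\nabla g|(w).
\]
Integrate in $w$ against $p_{\tau-h}^x$ and use \eqref{eq:bridge}:
\begin{equation}\label{eq:low}
\int\Big((1-\varepsilon)\frac{d(x,z)}{2\tau}-C\Big)g(z)\d p_\tau^x(z)\le(1+\varepsilon)^2P_\tau|\nabla g|(x).
\end{equation}
Choose $R$ so that the constants $C$ in \eqref{eq:up} and \eqref{eq:low} are at most $\varepsilon R/2\tau$. If $g$ vanishes on $B(x,R)$, then
\[
\lip P_\tau g(x)\le\frac{\big((1+4\varepsilon)(1+\varepsilon)+\varepsilon\big)(1+\varepsilon)^2}{1-2\varepsilon}\,P_\tau|\nabla g|(x).
\]
Since $K<0$, this factor is smaller than $e^{-K\tau}$ if $\varepsilon$ was chosen small enough.
\end{proof}

\end{document}
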